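\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}

\title[One--cycles of simple $G$--varieties]
{A short proof of Brion's theorem on one--cycles of simple $G$--varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider a normal projective variety on which a semisimple group acts
with only one closed orbit. Brion showed that its effective one--cycles
span a simplicial cone in the rational Chow group, generated by
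rational curves through one point. We give a short proof, which uses
only the action of a Borel subgroup. It also shows that these curves
are projective lines even when the variety is singular, and that in
characteristic zero they always form a basis of the integral Chow group
of one--cycles.
\end{abstract}

\maketitle

\section*{Introduction}

The one--cycles on a projective variety $X$ may be taken up to rational
or up to numerical equivalence. This gives the Chow group $A_1(X)$ and
its quotient $N_1(X)$, a lattice which is paired with the lattice
$N^1(X)$ of numerical classes of Cartier divisors. The classes of
curves span a convex cone $NE(X)\subseteq N_1(X)_{\mR}$, whose dual is
the nef cone. In general these cones are not polyhedral, and $A_1(X)$
is not finitely generated.

\smallskip

Brion \cite{Br03} determined the two cones, and $A_1(X)_{\mQ}$, when
$X$ is normal and a connected reductive group $G$ acts on it with only
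one closed orbit. A suitable one--parameter subgroup then contracts an
affine open subset $X^-$ to a point. The components $D_1,\ldots,D_r$ of
$X\setminus X^-$ are globally generated Cartier divisors; they form a
basis of $\Pic(X)$ and span the nef cone. The one--dimensional strata
of the opposite flow have as closures rational curves $C_1,\ldots,C_r$,
which form a basis of $A_1(X)_{\mQ}$ and span $NE(X)$. For nonsingular
$X$, the $C_i$ are projective lines, they satisfy
$(D_i\cdot C_j)=\delta_{ij}$, and they generate $A_1(X)$.

\smallskip

These facts are classical for flag varieties, and were obtained in
\cite{Br93, Br97} for spherical varieties in characteristic zero. The
general theorem has recently been applied in \cite{Ma23} and
\cite{RS24}, but we know of no proof other than the original one. That
proof lifts eigenvectors from the closed orbit by a theorem of Knop
\cite{Kn93}, and constructs a finite morphism to the projective space
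of an induced module. It then shows, by reduction to $\SL(2)$, that a
Borel subgroup $B$ has only finitely many invariant curves. It also
relies on Konarski's dimension inequality \cite{Ko78}, and on
constructing and normalizing $B$--invariant surfaces.

\smallskip

In this note we prove all the above statements, in any characteristic,
without these ingredients. We only use that $B$ has a single fixed
point, and the argument rests on four observations. First, for any
globally generated divisor, the top weight space of the corresponding
module is a line; this gives generators of $\Pic(X)$ and shows that
each $D_i$ is a union of strata (Theorem \ref{divisors}). Second, one
unipotent element moves the whole sink of $D_i$ into the affine variety
$X^-$, so that this sink is a point. Third, $D_i$ and $C_i$ lie in two
linear subspaces which meet at that point only, so that
$(D_i\cdot C_i)=1$ (Theorem \ref{curves} and Corollary \ref{cones}).
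Fourth, every other $B$--invariant curve is eliminated from the Chow
group by an explicit finite map from the affine plane (Theorem
\ref{chow}).

\smallskip

The conclusions are somewhat stronger than those of
\cite[Theorems 1, 2 and Corollaries 1, 2]{Br03}. The $C_i$ are
projective lines and form the basis of $N_1(X)$ dual to the $D_i$,
whether or not $X$ is singular. They form a basis of $A_1(X)$ in
characteristic zero, and of $A_1(X)[1/p]$ in characteristic $p$.
Finally, the action of $B$ need not extend to $G$; thus Schubert
varieties are covered as well.

\smallskip

Several ideas are borrowed. The construction of the $D_i$ and $C_i$ is
Brion's. So are the use of the principal ideal theorem in Lemma
\ref{sink}, and the plan of killing invariant curves inside their
strata by means of surfaces. Lemma \ref{invariant} is a variant of
\cite[Lemma 5]{Br03}. The translation argument showing that $D_i$ is
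Cartier goes back to Knop \cite[Lemma 2.2]{Kn94}. We give the proofs of
all these steps, and use no result of \cite{Br03}.

\section{The boundary divisors}

We first set up notation, and list the general facts that will be
quoted.

We work over an algebraically closed field $K$. Varieties are
irreducible, a {\it curve} is a closed subvariety of dimension one, and
locally closed subsets carry their reduced structure. Let $B=TU$ be a
Borel subgroup of a connected reductive group $G$, with maximal torus
$T$ and unipotent radical $U$. The group $U$ is generated by the root
subgroups $U_\alpha=u_\alpha(\mG_a)$, where $\alpha$ runs over the
positive roots, and $gu_\alpha(s)g^{-1}=u_\alpha(\alpha(g)s)$ for
$g\in T$. No two positive roots are proportional.

{\it Throughout, $X$ is a normal projective variety on which $B$ acts
with exactly one fixed point, denoted by $o$.} This holds if $G$ acts
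on $X$ with a single closed orbit. Indeed, the $G$--orbit of a
$B$--fixed point is complete, and a complete $G$--orbit contains
exactly one such point. By Borel's fixed point theorem, {\it every
non--empty closed $B$--invariant subset of $X$ contains $o$.}

Besides the elementary properties of Chow groups
\cite[Chapters 1, 2]{Fu98}, we use the following.

\begin{itemize}
\item[(A)]
Every invertible sheaf on $X$ is $B$--linearizable, as $X$ is normal
and $\Pic(B)=0$ \cite[\S 2]{KKLV89}.

\item[(B)]
If a connected solvable linear algebraic group acts on a projective
scheme, then the Chow groups of that scheme are generated by classes of
invariant subvarieties (\cite{Hi84}, \cite[Theorem 1]{FMSS95}).

\item[(C)]
If $\mG_m$ acts on a nonsingular projective variety, then the points
having a given limit as $t\to 0$ form an affine space
\cite[\S 4]{Bi73}.
\end{itemize}

Facts (B) and (C) occur only in Section 3, and (C) is needed only for
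nonsingular $X$ in positive characteristic.

Fix any one--parameter subgroup $\lambda$ of $T$ such that
$\langle\alpha,\lambda\rangle>0$ for all positive roots, and such that
the fixed point set of $\lambda$ in $X$ equals $X^T$. For $z\in X$ and
$Y\subseteq X^T$, put
$$
\pi^+(z)=\lim_{t\to 0}\lambda(t)z,\qquad
\pi^-(z)=\lim_{t\to\infty}\lambda(t)z,\qquad
X^{\pm}(Y)=(\pi^{\pm})^{-1}(Y).
$$
As $Y$ runs over the connected components of $X^T$, the sets $X^+(Y)$
are the {\it positive strata} and the sets $X^-(Y)$ are the
{\it negative strata}. We write $X^-$ for $X^-(o)$.

These limits are easily read in coordinates. A finite--dimensional
$B$--module $V$ is the direct sum of the subspaces $V_n$ on which
$\lambda(t)$ acts by $t^n$; we write $V_{>m}$, $V_{\le m}$, and so on,
for the partial sums. In the space $\mP(V)$ of lines, the limits of
$\lambda(t)[v]$ at $0$ and at $\infty$ are represented by the lowest
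and by the highest non--zero component of $v$, respectively. For
$u\in U$ we have $\lambda(t)u\lambda(t)^{-1}\to 1$ as $t\to 0$, whence
\begin{equation}\label{raise}
uv\in v+V_{>m}\qquad (u\in U,\ v\in V_m).
\end{equation}

\begin{lemma}\label{top}
Let $D$ be a globally generated Cartier divisor on $X$. Then exactly
one $T$--invariant member of the linear system $|D|$ avoids $o$. The
complement of its support is a union of negative strata, and equals
$X^-$ if $D$ is very ample.
\end{lemma}

\begin{proof}
By (A), $V=H^0(X,\cO_X(D))^*$ is a $B$--module, and $D$ defines an
equivariant morphism $f:X\to\mP(V)$ whose image spans $\mP(V)$. Let $m$
be the largest integer with $V_m\ne 0$. Suppose that $f(z)$ has a
non--zero component in $V_m$. This component represents the point
$f(\pi^-(z))$, which is fixed by $T$, and also by $U$ in view of
\eqref{raise}. The fiber of $f$ at that point is non--empty, closed and
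$B$--invariant, so it contains $o$. Since these components span $V_m$,
we conclude that $V_m$ is the line $f(o)$.

The $T$--invariant members of $|D|$ are given by the $T$--eigenvectors
in $V^*$, and such an eigenvector vanishes on all the $V_n$ but one. So
the only one, up to scalars, that does not vanish at $o$ is the
projection $\sigma:V\to V_m\cong K$. Moreover, $\sigma(z)\ne 0$ if and
only if $f(\pi^-(z))=f(o)$. This condition depends only on the
connected component of $\pi^-(z)$ in $X^T$, because $f(o)=\mP(V_m)$ is
an isolated point of $\bigsqcup_n\mP(V_n)$. If $f$ is an embedding, the
condition reads $\pi^-(z)=o$.
\end{proof}

In particular, $X^-$ is a negative stratum and is the complement of a
hyperplane section. So it is open and affine, and the irreducible
components $D_1,\ldots,D_r$ of $X\setminus X^-$ are $T$--invariant
prime divisors.

\begin{theorem}\label{divisors}
Each $D_i$ is a globally generated Cartier divisor, and a union of
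negative strata. The classes of $D_1,\ldots,D_r$ generate $\Pic(X)$.
\end{theorem}

\begin{proof}
As $B$ is generated by copies of $\mG_a$ and $\mG_m$, each translate
$bD_i$, $b\in B$, is rationally equivalent to $D_i$. Since $X$ is
normal, this means linearly equivalent; so $D_i$ is principal on
$X\setminus bD_i$. The intersection of all the $bD_i$ is closed,
$B$--invariant and avoids $o$, hence is empty. Thus $D_i$ is Cartier
and globally generated.

Now $D_i$ is the member of $|D_i|$ described in Lemma \ref{top}, so it
is a union of negative strata. By the same lemma, every very ample
divisor is linearly equivalent to an integral combination of the $D_i$;
and very ample divisors generate $\Pic(X)$.
\end{proof}

\section{The dual curves and the two cones}

We now attach a curve to each $D_i$. From here on, we fix a
$B$--equivariant embedding $X\subseteq\mP(V)$.

Let $x=[v]\in X^T$, where $v\in V_m$. Then
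\begin{equation}\label{cell}
X^+(x)=X\cap\{[v+w]~\vert~w\in V_{>m}\}.
\end{equation}
This identifies $X^+(x)$ with a closed subset of the vector space
$V_{>m}$, in such a way that $x$ is the origin and $\lambda$ acts
linearly with the positive weights $n-m$. By \eqref{raise}, $X^+(x)$ is
$B$--invariant. Hence so is each of its irreducible components; being
closed in $X^+(x)$, {\it each component contains $x$, and therefore
$Bx$.}

Next let $Z\subseteq X$ be a closed $T$--invariant subvariety, and let
$m$ be the least integer such that $Z\subseteq\mP(V_{\le m})$. On the
dense open subset $Z\setminus\mP(V_{<m})$, the map $\pi^-$ is a linear
projection with image $Z\cap\mP(V_m)$. This image is thus irreducible,
and is the connected component of $Z^T$ whose negative stratum in $Z$
is open. It is called the {\it sink} of $Z$.

\begin{lemma}\label{invariant}
Let $C\subseteq X$ be a $B$--invariant curve. Then $C\setminus X^-$ is
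a single point $x$, fixed by $T$. Exactly one of the groups $U_\alpha$
moves $x$, and its orbit map is a bijection
$U_\alpha\to C\setminus\{o\}$. In particular, $C\setminus\{o\}=Bx$.
\end{lemma}

\begin{proof}
We have $o\in C$, and $X^-$ is affine. So the $T$--invariant set
$C\setminus X^-$ is finite and non--empty. Let $x$ be one of its
points. It is fixed by $T$ but not by $B$, hence is moved by some
$U_\alpha$. We have
$$
g\,u_\alpha(s)x=u_\alpha(\alpha(g)s)x\qquad (g\in T),
$$
so the points $u_\alpha(s)x$, $s\ne 0$, form a single orbit $O$ of
$\lambda$. As $O\ne\{x\}$, we get $x\notin O$, that is, the orbit map
of $U_\alpha$ is injective. Thus $O$ is dense in $C$, and $C$ consists
of $O$ and its two limits. The limit at $0$ is $x$, so the limit at
$\infty$ must be $o$. Hence $C\setminus\{x\}\subseteq X^-$ and
$C\setminus\{o\}=U_\alpha x$. Finally, $g\in T$ acts trivially on $C$
if and only if $\alpha(g)=1$. This determines $\alpha$, since no two
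positive roots are proportional.
\end{proof}

\begin{lemma}\label{sink}
For a $T$--fixed point $x\in D_i$, the following are equivalent:
\begin{enumerate}
\item[(a)] $x$ lies in the sink of $D_i$.
\item[(b)] $X^+(x)\cap D_i=\{x\}$.
\item[(c)] The closure of $X^+(x)$ is a curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=[v]$, where $v\in V_m$. Then (a) means that
$D_i\subseteq\mP(V_{\le m})$, which implies (b) by \eqref{cell}. Also,
(c) implies (b) by Lemma \ref{invariant}.

(b)$\Rightarrow$(c) Each irreducible component of $X^+(x)$ meets the
Cartier divisor $D_i$ in exactly one point, so has dimension at most
one by the principal ideal theorem. It also contains $Bx$, which is not
a point. Thus $Bx$ is one--dimensional and dense in $X^+(x)$.

(b)$\Rightarrow$(a) Suppose that (a) fails. Then some curve in $D_i$
passes through $x$ and is not contained in $\mP(V_{\le m})$.
Parametrize a branch of it at $x$ by a formal power series
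$v(s)=\sum_n v_n(s)$, where $v_n(s)\in V_n[[s]]$ and $v(0)=v$. The
series $v_n(s)$ with $n>m$ vanish at $0$ and are not all zero. So there
are positive integers $a,b$ such that
$$
\frac{a}{b}=\min_{n>m}\ \frac{\ord v_n(s)}{n-m}.
$$
The series
$$
w(s)=s^{am}\lambda(s^{-a})v(s^b)=\sum_n s^{a(m-n)}v_n(s^b)
$$
satisfies the homogeneous equations of $D_i$. By the choice of $a/b$,
it has no pole, and $w(0)-v$ is a non--zero element of $V_{>m}$. Thus
$[w(0)]$ is a point of $X^+(x)\cap D_i$ other than $x$.
\end{proof}

\begin{theorem}\label{curves}
\begin{enumerate}
\item
The sink of $D_i$ is a single point $x_i$, which is isolated in $X^T$.
The stratum $X^-(x_i)$ is open and dense in $D_i$. The stratum
$X^+(x_i)$ equals $Bx_i$, and its closure is a curve
$C_i=Bx_i\cup\{o\}$.

\item
The scheme $C_i\cap D_i$ is the reduced point $x_i$, and
$C_i\cap D_j$ is empty for $j\ne i$. Thus
$(D_j\cdot C_i)=\delta_{ij}$. Each $C_i$ is isomorphic to $\mP^1$. If
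$X$ is nonsingular at $x_i$, then so is $D_i$, and it meets $C_i$
transversally there.

\item
The $X^-(x_i)$ are the only negative strata with an irreducible
component of codimension one. The $X^+(x_i)$ are the only positive
strata with an irreducible component of dimension one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Y$ be the sink of $D_i$, and let $x\in Y$. By Lemma
\ref{sink}, the closure of $X^+(x)$ is a $B$--invariant curve, and its
point outside $X^-$ is $x$. By Lemma \ref{invariant}, this curve is
$Bx\cup\{o\}$, whence $X^+(x)=Bx$. Moreover, exactly one $U_\alpha$
moves $x$, and $u_\alpha(1)x\in X^-$. The open subsets
$Y\setminus X^{U_\alpha}$ therefore partition $Y$; as $Y$ is connected,
$\alpha$ does not depend on $x$. So $u_\alpha(1)Y$ is a projective
variety contained in the affine variety $X^-$, and $Y$ is a point
$x_i$.

By Theorem \ref{divisors}, $D_i$ contains the negative stratum of $X$
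through $x_i$, and in particular the connected component of $x_i$ in
$X^T$. But $\{x_i\}$ is a connected component of $D_i^T$. Hence $x_i$
is isolated in $X^T$, and $X^-(x_i)$ is the open negative stratum of
$D_i$.

(2) As $C_i\setminus\{x_i\}\subseteq X^-$, the curve $C_i$ can meet
$D_j$ only at $x_i$. If $x_i\in D_j$, then $X^-(x_i)\subseteq D_j$ by
Theorem \ref{divisors}, whence $j=i$. Next write $x_i=[v]$, where
$v\in V_m$. Then
$$
D_i\subseteq\mP(V_{\le m})\qquad\text{and}\qquad
C_i\subseteq\mP(Kv\oplus V_{>m}).
$$
The scheme--theoretic intersection of these two linear subspaces is the
reduced point $x_i$, so the same holds for $D_i$ and $C_i$. Since $X$
is normal, a local equation of the Cartier divisor $D_i$ generates the
ideal of the subvariety $D_i$. It therefore restricts to a generator of
the maximal ideal of $\cO_{C_i,x_i}$. This gives $(D_i\cdot C_i)=1$. It
also shows that $C_i$ is nonsingular at $x_i$, and that the
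differential of the equation is non--zero on the tangent line of $C_i$,
which is the transversality assertion.

The canonical section of $\cO_X(D_i)$, together with a section not
vanishing at $x_i$, defines a morphism $C_i\to\mP^1$ of degree one. It
is finite and birational, hence an isomorphism.

(3) A component of codimension one of a negative stratum is disjoint
from $X^-$, hence dense in some $D_i$. So that stratum meets
$X^-(x_i)$, and equals it.

Let $Z$ be a one--dimensional component of a positive stratum $X^+(Y)$.
It is $B$--invariant, so Lemma \ref{invariant} applies to its closure
$C$ and yields a $T$--fixed point $x\notin X^-$ such that $Bx$ is a
dense subset of $Z$. Then $x\in Y$. Each component of $X^+(x)$ is an
irreducible subset of $X^+(Y)$ containing $Bx$, and so lies in $Z$.
Thus $C$ is the closure of $X^+(x)$. Choose $i$ such that $x\in D_i$.
Then $x=x_i$ by Lemma \ref{sink}, and $Y=\{x_i\}$ by (1).
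\end{proof}

The description of the two cones is now formal.

\begin{corollary}\label{cones}
The map $\Pic(X)\to N^1(X)$ is an isomorphism. The classes of the $D_i$
and of the $C_i$ form dual bases of the groups $\Pic(X)$ and $N_1(X)$,
and the $C_i$ span the cone $NE(X)$. The divisor $\sum a_iD_i$ is nef
if and only if all $a_i\ge 0$, and it is then globally generated. It is
ample if and only if all $a_i>0$.
\end{corollary}

\begin{proof}
The $D_i$ generate $\Pic(X)$, and $(D_i\cdot C_j)=\delta_{ij}$. So
every Cartier divisor $D$ is linearly equivalent to
$\sum(D\cdot C_i)D_i$, every one--cycle $\gamma$ is numerically
equivalent to $\sum(D_i\cdot\gamma)C_i$, and no other coefficients are
possible. As the $D_i$ are globally generated, this yields all the
assertions except the ampleness of $\sum a_iD_i$ when all $a_i>0$. In
that case, a large multiple of this divisor is the sum of a very ample
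divisor and a globally generated one.
\end{proof}

\medskip

\noindent
{\bf Remark 1.} The set $X^-$ is the only $T$--invariant affine open
neighborhood of $o$. Indeed, the complement of such a neighborhood is
stable under $\pi^-$, hence disjoint from $X^-$. Having pure
codimension one, it is a union of some of the $D_i$; and all of them
occur, since it meets each complete curve $C_i$. If the action extends
to $G$, then $X^-$ is invariant under the opposite Borel subgroup
$B^-$, because $\lambda(t)g\lambda(t)^{-1}$ has a limit in $T$ as
$t\to\infty$, for all $g\in B^-$. This recovers the characterization of
$X^-$ in \cite[Theorem 1]{Br03}.

\section{The Chow group of one--cycles}

It remains to pass from numerical to rational equivalence. Put $R=\mZ$
if $K$ has characteristic zero or if $X$ is nonsingular. Otherwise put
$R=\mZ[1/p]$, where $p$ is the characteristic.

\begin{theorem}\label{chow}
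The classes of $C_1,\ldots,C_r$ form a basis of the $R$--module
$A_1(X)\otimes R$, in which every one--cycle $\gamma$ satisfies
$$
\gamma=\sum_{i=1}^r(D_i\cdot\gamma)\,C_i.
$$
The coefficients are non--negative integers if $\gamma$ is effective.
In particular, the map $A_1(X)\to N_1(X)$ is an isomorphism over $\mQ$,
and over $\mZ$ if $X$ is nonsingular or $K$ has characteristic zero.
\end{theorem}

\begin{proof}
By Corollary \ref{cones}, it suffices to show that the submodule $M$
spanned by the $C_i$ is all of $A_1(X)\otimes R$. The subsets
$F_m=X\cap\mP(V_{\ge m})$ are closed and $B$--invariant; they are empty
for $m\gg 0$, and equal to $X$ for $m\ll 0$. We show by descending
induction on $m$ that the class of every curve $C\subseteq F_m$ lies in
$M$.

By (B), applied to $F_m$, we may assume that $C$ is $B$--invariant. Let
$x$ and $\alpha$ be as in Lemma \ref{invariant}. If $x\in F_{m+1}$,
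then $C\subseteq F_{m+1}$; so we may assume that $x=[v]$ with
$v\in V_m$. Put $Z=X^+(x)$, so that $C\cap Z=Bx$. If $Z=Bx$, then $C$
is one of the $C_i$, by Lemma \ref{sink} applied to any $D_i$
containing $x$. So we may also assume that there is a point
$y\in Z\setminus Bx$.

By \eqref{cell}, $Z$ is the complement of $F_{m+1}$ in the closed
subset $Z'=X\cap\mP(Kv\oplus V_{>m})$. This gives an exact sequence
\cite[Proposition 1.8]{Fu98}
$$
A_1(F_{m+1})\to A_1(Z')\to A_1(Z)\to 0.
$$
In view of the induction hypothesis, it is enough to prove that the
class of $Bx$ vanishes in $A_1(Z)\otimes R$.

Consider the morphism
$$
\varphi:\mA^2\to Z,\qquad (s,t)\mapsto u_\alpha(s)\lambda(t)y,
$$
where $\lambda(0)y$ stands for $x$. Setting
$d=\langle\alpha,\lambda\rangle>0$, we have
$\lambda(c)\varphi(s,t)=\varphi(c^ds,ct)$. Hence the coordinates of
$\varphi$ in a graded basis of $V_{>m}$ are homogeneous polynomials of
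positive degree, where $\deg s=d$ and $\deg t=1$. Their common zero set
$\varphi^{-1}(x)$ is the origin. Indeed, if $t\ne 0$ then
$\varphi(s,t)$ lies in the orbit $By$, which does not contain $x$; and
$\varphi(s,0)=u_\alpha(s)x$ equals $x$ only for $s=0$. So these
polynomials generate an ideal of finite codimension in $K[s,t]$, and
$\varphi$ is finite by the graded Nakayama lemma.

The line $t=0$ is rationally equivalent to zero in $\mA^2$, and
$\varphi$ maps it bijectively onto $Bx$. Pushing forward, we obtain
$e\,[Bx]=0$ in $A_1(Z)$, where $e$ is the degree of this bijective
morphism. Now $e=1$ in characteristic zero, and $e$ is a power of $p$
in characteristic $p$. This concludes the proof, except when $X$ is
nonsingular and $p>0$. In that case $Z$ is an affine space by (C), of
dimension at least two since it strictly contains the closed curve
$Bx$. Thus $A_1(Z)=0$.
\end{proof}

\medskip

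\noindent
{\bf Remark 2.} One cannot replace $B$ with an arbitrary connected
solvable group. Let $E\subset\mP(W)$ be a nonsingular plane cubic, and
let $S\subset\mP(W\oplus K)$ be the cone over $E$, a normal surface.
The group $W^*\rtimes\mG_m$ acts on $S$ by
$(\ell,t)\cdot[w:c]=[w:tc+\ell(w)]$, and fixes only the vertex. Yet
$A_1(S)\cong\Pic(E)$ is not finitely generated. Here all the weights of
the unipotent radical are equal, and the sink of the boundary divisor
$E$ is the whole of $E$. The property of root systems that excludes
this, in the proof of Theorem \ref{curves}~(1), is that distinct
positive roots are not proportional.

\end{document}
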